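\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{{\cal L}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{defin}{Definition}[section]
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{mainlemma}[defin]{Main Lemma}
\newtheorem{maintheorem}[defin]{Main Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{theorem}[defin]{Theorem}

\begin{document}
\title{Analytic measures and norm continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

According to the F.\ and M.\ Riesz Theorem, a measure on the circle whose
negative Fourier coefficients vanish is absolutely continuous. Abstract
versions of this theorem were found by Helson and Lowdenslager \cite{hl},
de Leeuw and Glicksberg \cite{dg}, Forelli \cite{forelli}, and Asmar and
Montgomery-Smith \cite{am}. The purpose of this paper is to give a short
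proof of the main theorem of \cite{am}, using only an identity for complex
numbers and basic properties of the Poisson kernel. We begin by recalling
that theorem and the methods that have been applied to it.

A measure on the circle is absolutely continuous exactly when its translates
depend continuously, in norm, on the translation. It is this form of the
conclusion that passes to general actions of the real line. It was obtained
in \cite{dg} for translations of a compact abelian group along a
one-parameter subgroup, and in \cite{forelli} for flows on a locally compact
space:

{\em the orbit of an analytic measure is continuous in norm.}

\bigskip\noindent
{\bf The theorem of Asmar and Montgomery-Smith}\quad
In \cite{am} the underlying space carries no topology, and the action need
not come from point mappings. One is given a uniformly bounded group
$(T_t)_{t\in\R}$ of operators on a space of measures, whose adjoints
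preserve the bounded measurable functions, and which satisfies a
nondegeneracy condition called hypothesis $(A)$. Main Theorem 3.4 of
\cite{am} then says:

{\em if $\mu$ is weakly analytic, then $t\mapsto T_t\mu$ is Bochner
measurable.}

Norm convergence of the Poisson integral of $\mu$, and continuity of the
orbit, are deduced from it \cite[Theorems 3.5 and 3.6]{am}. The proof
rests on the theorem of Bukhvalov and Danilevich \cite{bd} that a Banach
lattice not containing $c_0$ has the analytic Radon-Nikod\'ym property. A
vector measure is built from the orbit and differentiated, and the Poisson
integral of the derivative is examined at a point of convergence. Asmar,
Montgomery-Smith and Saeki \cite{ams} later gave another approach, by
transferring a Littlewood-Paley inequality from $H^1(\R)$. It applies to the
representations they call sup path attaining, a condition that implies
hypothesis $(A)$.

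\bigskip\noindent
{\bf Goals of this paper}\quad
We will show directly that the Poisson integrals $P_y*\mu$ satisfy the
Cauchy criterion as $y\to0$. The theorem, with its hypotheses unchanged,
follows at once, together with the two consequences just mentioned. The
starting point is the identity
\begin{equation}
|w-\alpha|^2+\big(2\re\sqrt{\overline\alpha w}\,\big)^2=(|w|+|\alpha|)^2
\label{identity}
\end{equation}
for complex $\alpha$ and $w$, in which $\re\sqrt{\overline\alpha w}$ is a
subharmonic function of $w$. The proof uses no Radon-Nikod\'ym theorem of
any kind, no Banach space geometry, and no vector-valued boundary function.
Nor does it use the theory of $H^1$: factorization, maximal inequalities and
the classical F.\ and M.\ Riesz Theorem are all avoided.

Several of the ideas have earlier sources. The inequality in our Main Lemma
is the commutative case of one that Haagerup and Pisier \cite{hp} proved by
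factorization, in their work on the analytic Radon-Nikod\'ym property.
Brevig \cite{brevig}, building on an inequality of Kulikov, derived the
classical F.\ and M.\ Riesz Theorem from a Cauchy estimate similar to ours;
his estimate is proved with Blaschke products. Subharmonic functions of the
form $\re w^p$ are familiar from the work of Pichorides \cite{pich} and of
Hollenbeck and Verbitsky \cite{hv}. Reduction to finite partitions, and the
insertion of $T_{-t}$ under an integral, both occur in \cite{ams}, and our
use of hypothesis $(A)$ to identify a limit follows \cite{am}. What we add
is the derivation of the Main Lemma from (\ref{identity}), and the step
(Lemma \ref{cauchy}) that turns it into a Cauchy estimate for an arbitrary
bounded group. No result of the papers just cited is assumed.

\bigskip\noindent
{\bf Notation and Definitions}\quad
Let $\Sigma$ be a sigma algebra of subsets of a set $\Omega$. We write
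$M(\Sigma)$ for the Banach space of complex measures on $\Sigma$, normed by
total variation, and $\cL^\infty(\Sigma)$ for the bounded measurable
functions. A function into $M(\Sigma)$ is Bochner measurable if it is almost
everywhere the norm limit of a sequence of simple functions. Such a function
has separable range outside a null set, and every continuous function on
$\R$ is Bochner measurable.

As in \cite{am}, $H^1(\R)$ consists of the integrable functions whose
Fourier transforms vanish on $(-\infty,0]$, and $H^\infty(\R)$ consists of
those $f\in L^\infty(\R)$ with $\int_\R fk\,dt=0$ for all $k\in H^1(\R)$.
Let $T=(T_t)_{t\in\R}$ be a family of isomorphisms of $M(\Sigma)$ such that,
for some constant $c>0$,
\begin{equation}
\|T_t\|\le c\qquad(t\in\R).
\label{bounded}
\end{equation}

\begin{defin}
A measure $\mu\in M(\Sigma)$ is weakly analytic if, for each $A\in\Sigma$,
the function $t\mapsto T_t\mu(A)$ is Lebesgue measurable and belongs to
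$H^\infty(\R)$.
\end{defin}

\begin{defin}
The family $T$ satisfies hypothesis $(A)$ if zero is the only weakly
analytic measure $\sigma$ such that, for each $A\in\Sigma$, we have
$T_t\sigma(A)=0$ for almost all $t$. (The exceptional set may vary with $A$.)
\end{defin}

Let $P_y(t)=y/(\pi(t^2+y^2))$ for $y>0$. We use the following textbook facts
(see \cite[Chapters I and II]{garnett}).
\begin{itemize}
\item[(P1)] $P_y*P_h=P_{y+h}$, and if $f\in L^\infty(\R)$ then $P_y*f\to f$
almost everywhere as $y\to0$.
\item[(P2)] If $f\in H^\infty(\R)$, then $P_y*f(x)$ is a holomorphic function
of $z=x+iy$. (Indeed, $\partial P_y(x-t)/\partial\overline z$ is a constant
multiple of $(t-\overline z)^{-2}$, which is in $H^1(\R)$ as a function of
$t$.)
\item[(P3)] If $u$ is bounded and continuous on the closed upper half plane
and subharmonic inside, then $u(x+ih)\le\int_\R u(x+t)P_h(t)\,dt$.
\end{itemize}

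\bigskip\noindent
{\bf Organization of the paper}\quad
Section 2 contains the Main Lemma and Section 3 the Main Theorem; these two
sections are the whole proof. Section 4 is a supplement, in which the Main
Lemma is applied to the results of \cite{am} that do not assume the group
property.

\section{The Main Lemma}

We call an $M(\Sigma)$-valued function $F$ holomorphic on an open set if it
is norm continuous there and $z\mapsto F(z)(A)$ is holomorphic for each
$A\in\Sigma$. The lemma says that if the norm of $F$ at a point is close to
the Poisson average of its norm, then $F$ is close to a constant in the
mean.

\begin{mainlemma}
Let $F$ be a bounded, norm continuous function from the closed upper half
plane into $M(\Sigma)$, holomorphic inside. Let $x\in\R$ and $h>0$, and put
$a=F(x+ih)$ and $d\omega(t)=P_h(t-x)\,dt$. Then
$$
\left(\int_\R\|F-a\|\,d\omega\right)^2\le
2\left(\int_\R\|F\|\,d\omega\right)^2-2\|a\|^2 .
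$$
\label{mainlemma}
\end{mainlemma}

For a finite measurable partition $\pi$ of $\Omega$, put
$\|\sigma\|_\pi=\sum_{A\in\pi}|\sigma(A)|$. This seminorm increases when
$\pi$ is refined, and its supremum over $\pi$ is $\|\sigma\|$.

\begin{lemma}
If $Y\subset M(\Sigma)$ is separable, there are finite partitions $\pi_n$
such that $\|\sigma\|_{\pi_n}\to\|\sigma\|$ for every $\sigma\in Y$.
\label{partitions}
\end{lemma}
{\bf Proof.} Let $(\sigma_k)$ be dense in $Y$. Taking common refinements,
choose $\pi_n$ with $\|\sigma_k\|_{\pi_n}>\|\sigma_k\|-1/n$ for $k\le n$.
The convergence holds for each $\sigma_k$, and it extends to $Y$ because
every $\|\cdot\|_{\pi_n}$ is dominated by the norm.

\bigskip\noindent
{\bf Proof of Main Lemma \ref{mainlemma}.} We take square roots with
nonnegative real part. Then $2(\re\sqrt\zeta\,)^2=|\zeta|+\re\zeta$, and the
choice $\zeta=\overline\alpha w$ gives (\ref{identity}). For $A\in\Sigma$,
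let
$$u_A(z)=\re\sqrt{\overline{a(A)}\,F(z)(A)}.$$
This function is bounded, continuous and nonnegative. Where it is positive,
the radicand lies off $(-\infty,0]$, so $u_A$ is harmonic there; where it
vanishes, the sub-mean value inequality is trivial. Thus $u_A$ is
subharmonic, and (P3) gives
$$\int_\R u_A\,d\omega\ge u_A(x+ih)=|a(A)|.$$
Fix a finite partition $\pi$, and consider the complex number
$$
Z=\sum_{A\in\pi}\int_\R\Big(|F(t)(A)-a(A)|+2i\,u_A(t)\Big)\,d\omega(t).
$$
Its real part is $\int\|F-a\|_\pi\,d\omega$, and its imaginary part is at
least $2\|a\|_\pi$. By (\ref{identity}), the integrand has modulus
$|F(t)(A)|+|a(A)|$, so that $|Z|\le\int\|F\|_\pi\,d\omega+\|a\|_\pi$. Hence
$$
\left(\int_\R\|F-a\|_\pi\,d\omega\right)^2+4\|a\|_\pi^2\le|Z|^2\le
2\left(\int_\R\|F\|_\pi\,d\omega\right)^2+2\|a\|_\pi^2 .
$$
Since $F$ is continuous, its values span a separable subspace. Let $\pi$ run
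through the partitions that Lemma \ref{partitions} provides for this
subspace. The lemma follows by bounded convergence.

\section{Poisson integrals of measures and Bochner measurability}

In this section $T$ is a one-parameter group satisfying (\ref{bounded}), and,
as in \cite{am}, its adjoints satisfy
\begin{equation}
T_t^*\big(\cL^\infty(\Sigma)\big)\subset\cL^\infty(\Sigma)\qquad(t\in\R).
\label{adjoint}
\end{equation}
Fix a weakly analytic measure $\mu$, and define its Poisson integral by
\begin{equation}
F(x+iy)(A)=\int_\R T_t\mu(A)\,P_y(x-t)\,dt\qquad(y>0,\ A\in\Sigma).
\label{poisson}
\end{equation}
Thus $F(iy)$ is the measure denoted by $P_y*\mu$ in \cite{am}. The function
$F$ has three routine properties, which we verify at the end of the section.
\begin{itemize}
\item[(F1)] $F$ is an $M(\Sigma)$-valued holomorphic function on the upper
half plane, bounded by $c\|\mu\|$ and uniformly continuous on each
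horizontal line.
\item[(F2)] $F(z+ih)=\int_\R F(z-t)P_h(t)\,dt$ for $h>0$.
\item[(F3)] $T_sF(z)=F(z+s)$ for $s\in\R$.
\end{itemize}
Put $m(y)=\sup_{x\in\R}\|F(x+iy)\|$.

\begin{lemma}
For all $y,h>0$,
$$\|F(iy)-F(iy+2ih)\|^2\le2c^2\big(m(y)^2-m(y+h)^2\big).$$
\label{cauchy}
\end{lemma}
{\bf Proof.} For any $x\in\R$, (F2) and (F3) give
\begin{align*}
F(iy)-F(iy+2ih)&=\int_\R\big[F(iy)-F(-t+iy+ih)\big]P_h(t)\,dt\\
&=\int_\R T_{-x-t}\big[F(x+t+iy)-F(x+iy+ih)\big]P_h(t)\,dt .
\end{align*}
Take norms, use (\ref{bounded}), and apply the Main Lemma to
$z\mapsto F(z+iy)$ at the point $x+ih$. We get
$$\|F(iy)-F(iy+2ih)\|^2\le2c^2\big(m(y)^2-\|F(x+iy+ih)\|^2\big).$$
The left side is independent of $x$, so we may take the infimum over $x$ on
the right.

\bigskip
The following statement contains Main Theorem 3.4 and Theorems 3.5 and 3.6
of \cite{am}. Its last assertion applies, in particular, to the function $g$
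constructed in that paper.

\begin{maintheorem}
Let $T$ be a one-parameter group of isomorphisms of $M(\Sigma)$ satisfying
(\ref{bounded}), (\ref{adjoint}) and hypothesis $(A)$, and let $\mu$ be
weakly analytic. Then $P_y*\mu\to\mu$ in norm as $y\to0$, and the mapping
$t\mapsto T_t\mu$ is uniformly continuous, hence Bochner measurable.
Moreover, if $g:\R\to M(\Sigma)$ is Bochner measurable and, for each
$A\in\Sigma$, $g(t)(A)=T_t\mu(A)$ almost everywhere, then $g(t)=T_t\mu$ for
almost all $t$.
\label{maintheorem}
\end{maintheorem}
{\bf Proof.} Lemma \ref{cauchy} shows that $m$ is nonincreasing. Being
bounded, it has a finite limit as $y\to0$. The same lemma now shows that
$F(iy)$ satisfies the Cauchy criterion as $y\to0$. Let $\rho\in M(\Sigma)$ be
its limit. By (F3),
$$\|F(t+iy)-T_t\rho\|\le c\,\|F(iy)-\rho\|\to0$$
uniformly in $t$, and so $t\mapsto T_t\rho$ is uniformly continuous.

On the other hand, for each $A\in\Sigma$, (P1) gives
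$F(t+iy)(A)\to T_t\mu(A)$ for almost all $t$. Therefore
$T_t(\mu-\rho)(A)=0$ almost everywhere. This makes $\mu-\rho$ weakly
analytic, and hypothesis $(A)$ yields $\mu=\rho$. The first assertions are
proved.

Finally, outside a null set the measures $g(t)-T_t\mu$ lie in a separable
set. Choose partitions $\pi_n$ for this set by Lemma \ref{partitions}. They
involve only countably many members of $\Sigma$, so for almost all $t$ we
have $\|g(t)-T_t\mu\|_{\pi_n}=0$ for every $n$. For these $t$,
$g(t)=T_t\mu$.

\bigskip\noindent
{\bf Proof of (F1)--(F3).} For $k\in L^1(\R)$, let
$\sigma_k(A)=\int_\R T_t\mu(A)k(t)\,dt$. If the sets $A_n$ are disjoint, then
$\sum_n|T_t\mu(A_n)|\le c\|\mu\|$. So $\sigma_k$ is countably additive, by
dominated convergence, and $\|\sigma_k\|\le c\|\mu\|\,\|k\|_1$. The kernel
$P_y(x-\cdot)$ has norm one in $L^1(\R)$ and depends continuously on
$(x,y)$, uniformly in $x$ for fixed $y$. Together with (P2), this proves
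(F1). The integral in (F2) therefore converges in norm, and the equality
holds on each set $A$ because $P_y*P_h=P_{y+h}$. Next, the formula
$$\int_\Omega f\,d\sigma_k=\int_\R\left(\int_\Omega f\,d(T_t\mu)\right)k(t)\,dt$$
holds for simple $f$, and hence, by uniform approximation, for all
$f\in\cL^\infty(\Sigma)$. By (\ref{adjoint}) we may take $f=T_s^*1_A$, which
gives $T_s\sigma_k(A)=\int_\R T_{s+t}\mu(A)k(t)\,dt$. With
$k=P_y(x-\cdot)$, this is (F3).

\section{Analyticity without the group property}

The analytic Radon-Nikod\'ym property is also used in
\cite[Theorems 2.4 and 2.5]{am}, where $T$ need not be a group. The Main
Lemma replaces it there as well, with rotations of the disc taking over the
role of $T$. Nothing in this section is needed for Theorem
\ref{maintheorem}.

For a function $G$ on the unit disc, write $G_r(\theta)=G(re^{i\theta})$.
Integrals over the circle $\T$ are normalized, and $\|\cdot\|_1$ is the norm
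of the Bochner space $L^1(\T,M(\Sigma))$.

\begin{prop}
If $G$ is an $M(\Sigma)$-valued holomorphic function on the unit disc and
$0\le s<r<1$, then
$$\|G_r-G_s\|_1^2\le2\big(\|G_r\|_1^2-\|G_s\|_1^2\big).$$
\label{disc}
\end{prop}
{\bf Proof.} Let $q=\sqrt{s/r}$, let $Q$ be the Poisson kernel of the disc
at radius $q$, and put
$$D(\theta)=\int_\T\|G_r(t)-G_{qr}(\theta)\|\,Q(\theta-t)\,dt .$$
Since $G_s=Q*G_{qr}$, we have $\|G_r-G_s\|_1\le\int_\T D$ and
$\|G_s\|_1\le\|G_{qr}\|_1$. The Main Lemma holds on the closed disc, with
the same proof. Applied to $z\mapsto G(rz)$ at $qe^{i\theta}$, it reads
$$\Big|D(\theta)+i\sqrt2\,\|G_{qr}(\theta)\|\Big|\le
\sqrt2\int_\T\|G_r(t)\|\,Q(\theta-t)\,dt .$$
Integrating in $\theta$ and using the triangle inequality, we obtain
$(\int_\T D)^2+2\|G_{qr}\|_1^2\le2\|G_r\|_1^2$, and the proposition follows.

\begin{theorem}
Let $T$ be any family satisfying (\ref{bounded}), and let $\mu$ be weakly
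analytic. There is an essentially bounded, Bochner measurable
$g:\R\to M(\Sigma)$ such that, for each $A\in\Sigma$, $g(t)(A)=T_t\mu(A)$
almost everywhere. If $\Sigma$ is countably generated, then $g(t)=T_t\mu$
for almost all $t$.
\end{theorem}
{\bf Proof.} Define $F$ by (\ref{poisson}). The proof of (F1) used neither
the group property nor (\ref{adjoint}). Let $\phi$ be a M\"obius map of the
disc onto the upper half plane, and let $G=F\circ\phi$. By Proposition
\ref{disc}, the bounded function $r\mapsto\|G_r\|_1$ is nondecreasing, and
$G_r$ converges in $L^1(\T,M(\Sigma))$ as $r\to1$. Along a sequence of radii
it converges almost everywhere. Write the limit as $g(\phi(e^{i\theta}))$;
then $g$ is Bochner measurable and essentially bounded by $c\|\mu\|$.

By Fatou's theorem \cite[Chapter I]{garnett}, the Poisson integral of a
bounded function converges to that function nontangentially almost
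everywhere. Since $\phi$ carries radii to arcs orthogonal to $\R$, it follows
that $g(t)(A)=T_t\mu(A)$ almost everywhere. If $\Sigma$ is generated by a
countable algebra, then for almost all $t$ the measures $g(t)$ and $T_t\mu$
agree on that algebra, and hence on $\Sigma$.

\bigskip\noindent
{\bf Final Remarks}\quad
When the operators $T_t$ in Theorem \ref{maintheorem} are isometries, we have
$m(y)=\|P_y*\mu\|$. Letting $y\to0$ in Lemma \ref{cauchy} then gives a
quantitative form of the theorem:
$$\|\mu-P_{2h}*\mu\|^2\le2\big(\|\mu\|^2-\|P_h*\mu\|^2\big).$$
When $\Omega$ is a single point, Proposition \ref{disc} says that
$\|f_r-f_s\|_1\le C\sqrt{\|f_r\|_1^2-\|f_s\|_1^2}$ for scalar holomorphic
$f$, with $C=\sqrt2$. Brevig \cite{brevig} proved this with $C=2$, observed
that the functions $1+\varepsilon z$ force $C\ge\sqrt2$, and asked for the
best constant. It is therefore $\sqrt2$, as he had noted for the case $s=0$.

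\end{document}
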